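\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\CONE}{\mathrm{CONE}}
\newcommand{\gep}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\title{Short proofs for a copolymer in an emulsion:\\
supercritical percolation regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the directed model of a random copolymer in a random emulsion due to
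den Hollander and Whittington, in the regime where the oil percolates. For this regime
den Hollander and P\'etr\'elis stated three theorems: (1) strict monotonicity of the
critical curve; (2) quadratic growth of the free energy above this curve; (3) smoothness of
the free energy in the localized phase, subject to an unproved curvature assumption.

We give short proofs of (1) and (2) at full strength. The first is an application of
Jensen's inequality. The second reduces to a Taylor expansion of an explicit function of
one variable. Neither needs estimates on excursions or control of maximisers.

The earlier proof of (3) replaces the free energy by that of a copolymer that crosses only
oil blocks. We show that the latter is smooth, without the curvature assumption. We also
show that the replacement is not valid: when the density of oil is close to $1$, the
unrestricted free energy has points of non-differentiability inside the localized phase.

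\medskip\noindent
\emph{AMS subject classifications.} 60F10, 60K37, 82B27.
\end{abstract}

\section{Introduction and main results}

\subsection{Background}

This paper is about a chain of hydrophobic and hydrophilic monomers in a random mixture of
oil and water. The chain can stay inside the oil, which is good for its entropy, or it can
follow the oil-water interfaces, which is good for its energy. The switch from the first
behaviour to the second is called the \emph{localization transition}.

Den Hollander and Whittington \cite{dHW} introduced a model of this situation in which the
liquids occupy large square blocks. They found a variational formula for the free energy
and showed that, when the oil percolates, a single critical curve separates the two
behaviours. Den Hollander and P\'etr\'elis \cite{dHP} studied this curve and the free
energy above it. Their later papers treat the non-percolating regime \cite{dHPsub} and a
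less restrictive model \cite{dHPmicro}. We know of no other proofs of the results in
\cite{dHP}. Our aim is to derive them by a shorter route. The facts about the model that we
take as given all come from \cite{dHW}, and are listed in Sections \ref{S1.2}, \ref{S1.3}
and \ref{S2.1}. No result of \cite{dHP} is used.

The remainder of this section describes the model and states four theorems. Section
\ref{S2} turns the variational formula into a scalar equation. Sections \ref{S3}--\ref{S6}
each prove one theorem.

\subsection{The model}\label{S1.2}

The monomer types $\omega=(\omega_i)_{i\in\N}$ are i.i.d.\ and uniform on $\{A,B\}$. The
plane is tiled by square blocks of side $L_n$. Independently of each other and of $\omega$,
the blocks have type $A$ (oil) with probability $p\in(0,1)$ and type $B$ (water) otherwise.
We write $\P$ and $\E$ for probability and expectation over all this disorder.

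A \emph{path} is a self-avoiding path on $\Z^2$ from the origin with steps up, down and
right. Let $\mathcal W_{n,L_n}$ consist of the $n$-step paths that move from corner to corner
as follows: from a corner $z$ the path stays in the two blocks immediately to the right of
$z$ until it reaches one of the corners $z+(L_n,\pm L_n)$. The $i$-th step earns $\alpha$
if $\omega_i=A$ and it lies in an $A$-block, and earns $\beta$ if $\omega_i=B$ and it lies
in a $B$-block. The partition sum $Z_n$ is the sum over $\mathcal W_{n,L_n}$ of the
exponential of the total earnings. If $L_n\to\infty$ and $L_n/n\to0$, then
\[
f(\alpha,\beta;p)=\lim_{n\to\infty}\tfrac1n\log Z_n
\]
exists a.s.\ and in mean and is non-random (\cite{dHW}, Theorem 1.3.1). By symmetry it is
enough to consider $\CONE=\{(\alpha,\beta)\colon\alpha\geq|\beta|\}$.

Put $\xi_i=-\alpha$ if $\omega_i=A$ and $\xi_i=\beta$ if $\omega_i=B$. Taking out a factor
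$e^\alpha$ for each $A$-monomer, we get
\begin{equation}\label{F}
F:=f-\tfrac12\alpha=\lim_{n\to\infty}\frac1n\,\E\log\sum_{\pi\in\mathcal W_{n,L_n}}\
\prod_{i\in B(\pi)}e^{\xi_i},
\end{equation}
where $B(\pi)$ is the set of steps of $\pi$ that lie in $B$-blocks.

\subsection{Phase diagram for $p\geq p_c$}\label{S1.3}

Let $p_c$ be the threshold of directed bond percolation on $\Z^2$, and let
$\varpi=\frac12\log5$. The \emph{localized phase} is
$\cL=\{(\alpha,\beta)\in\CONE\colon F>\varpi\}$.

\begin{theorem}[\cite{dHW}, Theorems 1.4.1 and 1.4.3]\label{known}
Let $p\geq p_c$. Then $F\geq\varpi$ on $\CONE$, and
$\cL=\{(\alpha,\beta)\in\CONE\colon\beta>\beta_c(\alpha)\}$ for some
$\beta_c(\alpha)\in[0,\alpha]$ that does not depend on $p$. There is an
$\alpha^*\in(0,\infty)$ such that $\beta_c(\alpha)<\alpha$ if and only if
$\alpha>\alpha^*$.
\end{theorem}

\subsection{Main results}

The first two theorems are those of \cite{dHP}, Section 1.4.

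\begin{theorem}\label{mono}
For $p\geq p_c$, the function $\beta_c$ is strictly increasing on $[0,\infty)$.
\end{theorem}

\begin{theorem}\label{second}
For $p\geq p_c$ and $\alpha>\alpha^*$, there are $0<C_1<C_2<\infty$ and $\delta_0>0$ with
\[
C_1\delta^2\leq f(\alpha,\beta_c(\alpha)+\delta;p)-f(\alpha,\beta_c(\alpha);p)
\leq C_2\delta^2\qquad\forall\,\delta\in(0,\delta_0].
\]
\end{theorem}

The third theorem of \cite{dHP} says that $f$ is $C^\infty$ on $\cL$, provided an auxiliary
single interface free energy has finite curvature. Its proof (\cite{dHP}, Section 5.5)
asserts that the variational formula for $f$ may be restricted to strategies that cross
only $A$-blocks, and then establishes smoothness of the restricted supremum. We call this
supremum $f_A$; it is defined below \eqref{var}. For $f_A$ no assumption is needed.

\begin{theorem}\label{smooth}
For $p\geq p_c$, the function $(\alpha,\beta)\mapsto f_A(\alpha,\beta;p)$ is $C^\infty$
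on $\cL$.
\end{theorem}

We do not prove the same for $f$, because it is false. Crossing a $B$-block is costly, but
it may give access to additional interfaces. A kink appears when the cost and the gain
balance.

\begin{theorem}\label{kink}
Let $\alpha>\alpha^*$. If $p<1$ is close enough to $1$, then
$\beta\mapsto f(\alpha,\beta;p)$ is non-differentiable at some point of
$(\beta_c(\alpha),\alpha)$.
\end{theorem}

\noindent
So $f\neq f_A$ in general. Read as a statement about $f$, the third theorem of \cite{dHP}
could hold only vacuously, through a failure of its assumption. Theorem \ref{kink} is not
used in the other proofs.

In \cite{dHP}, Theorem \ref{mono} is obtained from tightness of excursions followed by
surgery on paths. We compare instead two laws of $e^{\xi_i}$ with the same mean.
Comparisons of this type are known for first-passage percolation (van den Berg and Kesten
\cite{vdBK}) and for pinning models (Giacomin, Lacoin and Toninelli \cite{GLT}).

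For Theorems \ref{second} and \ref{smooth}, the method of \cite{dHP} is to track the
maximisers of several nested variational problems. We charge a price $x$ per step instead of
fixing the number of steps, which is the usual way to maximise a ratio (Dinkelbach
\cite{Din}). The problem inside a block pair can then be solved in closed form. Questions
about uniqueness and non-degeneracy of maximisers disappear, and with them the curvature
assumption and the computer algebra. From \cite{dHP} we keep the use of convexity in $\beta$
in Section \ref{S4} and the dual interface model in Section \ref{S5}.

The excursion bound and the coupling of two copies in Section \ref{S5} follow ideas of
Giacomin and Toninelli \cite{GT}, which were adapted in \cite{dHP} and developed for pinning
models in \cite{GZ,GLZ}. Those papers control derivatives of every order through decay of
correlations. We need only one covariance and an interpolation inequality. (Fast
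convergence of finite-volume differences is also used to prove regularity of Lyapunov
exponents; see Goldstein and Schlag \cite{GS}.) The mechanism behind Theorem \ref{kink},
ties between optimal paths, was found in first-passage percolation by Steele and Zhang
\cite{SZ} and extended by Krishnan, Rassoul-Agha and Sepp\"al\"ainen \cite{KRS}.

\section{Preparations}\label{S2}

Section \ref{S2.1} quotes the variational formula. Section \ref{S2.2} computes the path
entropies at a given price per step, and Section \ref{S2.3} does the same for the block
pairs. Section \ref{S2.4} gives the resulting equation for $F$. Unless stated otherwise,
$p\geq p_c$ and $(\alpha,\beta)\in\CONE$.

We will use the bounded differences inequality: if a function of $n$ independent variables
changes by at most $C$ when one variable is changed, then it deviates from its mean by more
than $tn$ with probability at most $2e^{-2t^2n/C^2}$.

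\subsection{Variational formula for the free energy}\label{S2.1}

The following facts are from \cite{dHW} (Sections 2.1--2.2, Proposition 3.2.1 and Theorem
1.3.1), with free energies shifted by $-\frac12\alpha$ as in \eqref{F}. Numbers such as
$aL$ are rounded to nearby integers of the appropriate parity.

\step{I.} For $b\geq0$ and $a\geq1+b$, the number of $aL$-step paths that end at $(bL,L)$
and keep their height in $(-L,L]$ is $e^{aL\kappa(a,b)+o(L)}$. This defines $\kappa$.

Let $Z_{n,h}$ be the sum, over $n$-step paths ending at $(h,0)$, of the product of
$e^{\xi_i}$ over the steps $i$ in the closed lower halfplane. The \emph{single interface
free energy}
\[
\phi(\mu)=\phi(\alpha,\beta;\mu)=\lim_{L\to\infty}\frac1{\mu L}\log Z_{\mu L,L},
\qquad\mu\geq1,\quad(\alpha,\beta)\in\R^2,
\]
exists a.s.\ and in mean and is non-random. Like $\log Z_{n,h}$, it is convex in
$(\alpha,\beta)$ and non-decreasing in $\beta$.

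\step{II.} A move from one corner to the next has \emph{type} $kl$ if it crosses a
$k$-block and the other block of the pair is an $l$-block. If the move takes $aL$ steps,
$a\geq2$, then its free energy per step $\psi_{kl}(a)$ is given by
\begin{equation}\label{psi}
\begin{aligned}
\psi_{kk}(a)&=\kappa(a,1)+e_k,\\
a\psi_{kl}(a)&=\sup_{b,c}\big\{c\,\phi(c/b)+(a-c)[\kappa(a-c,1-b)+e_k]\big\},
\qquad k\neq l.
\end{aligned}
\end{equation}
Here $e_A=0$ and $e_B=\frac12(\beta-\alpha)$. The supremum is over $0\leq b\leq1$ and
$b\leq c\leq a-2+b$, and $c\,\phi(c/b)$ is read as $0$ when $b=0$.

\step{III.} A \emph{coarse-grained path} is a sequence of corner-to-corner moves. Take the
limit points of the empirical frequencies $\rho=(\rho_{kl})$ of the four types along all
infinite coarse-grained paths. The closure of this set is a.s.\ equal to a non-random
compact set $\cR(p)$. For $p\geq p_c$, the set
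$\cR_A(p)=\{\rho\in\cR(p)\colon\rho_{BA}=\rho_{BB}=0\}$ is non-empty and
\[
\gamma^*=\max\{\rho_{AB}\colon\rho\in\cR_A(p)\}>0.
\]

\medskip
The variational formula reads
\begin{equation}\label{var}
F=\sup_{\rho\in\cR(p)}\ \sup_{a_{kl}\geq2}\
\frac{\sum_{kl}\rho_{kl}\,a_{kl}\,\psi_{kl}(a_{kl})}{\sum_{kl}\rho_{kl}\,a_{kl}}.
\end{equation}
We define $F_A$ by the same formula with $\cR_A(p)$ in place of $\cR(p)$, and put
$f_A=F_A+\frac12\alpha$.

\subsection{Path entropies}\label{S2.2}

For $|\theta|<x$, let
\[
\Lambda(x,\theta)=\log\sum_{k\in\Z}e^{-x(1+|k|)+\theta k}
=-x+\log\frac{\sinh x}{\cosh x-\cosh\theta}.
\]
As a function of $\theta\in[0,x)$, this is strictly convex and increases to $\infty$.
Write $|\pi|$, $h(\pi)$ and $y(\pi)$ for the number of steps, the number of horizontal steps
and the final height of a path $\pi$. A path with $h$ horizontal steps is determined by
$h+1$ vertical stretches, each an arbitrary integer. Hence
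\begin{equation}\label{gen}
\sum_{\pi\colon h(\pi)=h}e^{-x|\pi|+\theta y(\pi)}=e^{x+(h+1)\Lambda(x,\theta)}.
\end{equation}
The next lemma is Cram\'er's tilting argument.

\begin{lemma}\label{cramer}
For $0<\theta<x$ and $b\geq0$,
\[
\sup_{a\geq1+b}a[\kappa(a,b)-x]\leq b\Lambda(x,\theta)-\theta,
\]
with equality when $b\,\partial_\theta\Lambda(x,\theta)=1$.
\end{lemma}

\begin{proof}
The inequality follows from \eqref{gen} with $h=bL$. Suppose that
$b\,\partial_\theta\Lambda=1$, and put $a=-b\,\partial_x\Lambda$. Normalise the terms of
\eqref{gen}, with $h=(1-\gep)bL$, to a probability law. The stretches are then i.i.d.\ with
mean $1/b$ and absolute mean $a/b-1$. They take both signs, so $a>1+b$. By the law of large
numbers, with probability tending to $1$ the path has $(1-\gep)aL+o(L)$ steps, ends at
height $(1-\gep)L+o(L)$ and keeps its height in $(-L,L)$. The number of such paths is
therefore
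\[
\exp\{(1-\gep)L\,[xa-\theta+b\Lambda]+o(L)\}.
\]
Since $a>1+b$, for small $\gep$ each can be continued (right, down, right, up) to an
$aL$-step path that ends at $(bL,L)$ and keeps its height in $(-L,L]$. Letting
$\gep\downarrow0$ gives $a\kappa(a,b)\geq xa-\theta+b\Lambda$.
\end{proof}

The interface will enter only through
\[
g(x)=g(\alpha,\beta;x)=\sup_{\mu\geq1}\mu[\phi(\mu)-x],\qquad x>0.
\]

\begin{lemma}\label{gfinite}
This supremum is finite and may be restricted to a bounded set of $\mu$. If $\beta=0$, then
$g(x)\leq\Lambda(x,0)$.
\end{lemma}

\begin{proof}
Let $\hat\kappa(\mu)=\phi(0,0;\mu)\geq0$ be the entropy per step. By \eqref{gen},
$\hat\kappa(\mu)\leq x+\Lambda(x,0)/\mu$ for all $x>0$. This proves the last claim, because
$\phi\leq\hat\kappa$ when $\beta=0$. It also shows that $\hat\kappa$ is bounded and tends
to $0$ as $\mu\to\infty$. Since $\E\xi_i\leq0$ and $|\xi_i|\leq\alpha$, a given $n$-step
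path has weight above $e^{tn}$ with probability at most $2e^{-t^2n/(2\alpha^2)}$. A union
bound gives $\phi\leq\hat\kappa+\alpha\sqrt{2\hat\kappa}$, and the first claim follows.
\end{proof}

\subsection{Free energies per pair of blocks}\label{S2.3}

For $x>0$, define
\[
\Psi_{kl}(x)=\Psi_{kl}(\alpha,\beta;x)=\sup_{a\geq2}a[\psi_{kl}(a)-x].
\]
Since $\partial_\theta\Lambda=\sinh\theta/(\cosh x-\cosh\theta)$, the function
$\theta\mapsto\Lambda(x,\theta)-\theta$ has its unique minimum at $\theta_0=\log\cosh x$.
Define $\theta_1\in[\theta_0,x)$ by
\[
\Lambda(x,\theta_1)=\max\{g(x),\Lambda(x,\theta_0)\}.
\]

\begin{proposition}\label{block}
For all $x>0$,
\[
\Psi_{AA}(x)=\Lambda(x,\theta_0)-\theta_0=\log\frac4{e^{2x}-1},\qquad
\Psi_{AB}(x)=\Lambda(x,\theta_1)-\theta_1.
\]
In particular, $\Psi_{AA}(\varpi)=0$, and $\Psi_{AB}(x)>\Psi_{AA}(x)$ if and only if
$g(x)>\Lambda(x,\theta_0)$.
\end{proposition}

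\begin{proof}
The first formula is Lemma \ref{cramer} with $b=1$ and $\theta=\theta_0$. For the second,
note that once $a$ is free, the variables $c$ and $a'=a-c$ in \eqref{psi} can be optimised
separately:
\[
\Psi_{AB}(x)=\sup_{0\leq b\leq1}\Big\{b\,g(x)+\sup_{a'\geq2-b}a'[\kappa(a',1-b)-x]\Big\}.
\]
By Lemma \ref{cramer}, the expression in braces is at most
\[
b\,g(x)+(1-b)\Lambda(x,\theta_1)-\theta_1\leq\Lambda(x,\theta_1)-\theta_1.
\]
Choose $b$ with $1-b=1/\partial_\theta\Lambda(x,\theta_1)\in(0,1]$. Then Lemma \ref{cramer}
gives equality in the first bound. The second is an equality too, because either
$\theta_1=\theta_0$ and $b=0$, or $g(x)=\Lambda(x,\theta_1)$.
\end{proof}

\subsection{An equation for the free energy}\label{S2.4}

By \eqref{psi} and $e_B\leq0$, we have $\Psi_{BB}\leq\Psi_{kl}\leq\Psi_{AB}$ for all $kl$,
so all four functions are finite. They are non-decreasing in $\beta$ and, as suprema of
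convex functions, jointly convex in $(\alpha,\beta,x)$. Moreover, there is a
$K=K(\alpha)$ such that, for $|\beta|\leq\alpha$,
\begin{equation}\label{lip}
2(x'-x)\leq\Psi_{kl}(x)-\Psi_{kl}(x')\leq K(x'-x),\qquad\varpi\leq x\leq x'.
\end{equation}
The lower bound holds for all $x>0$, because $a\geq2$. The upper bound follows from
convexity, because $\Psi_{kl}(\varpi/2)-\Psi_{kl}(\varpi)$ is bounded in $\beta$.

For a real matrix $w=(w_{kl})$, put $\rho\cdot w=\sum_{kl}\rho_{kl}w_{kl}$ and
$\tau(w)=\max_{\rho\in\cR(p)}\rho\cdot w$. Clearing the denominator in \eqref{var}, we see
that $F\leq x$ if and only if $\tau(\Psi(x))\leq0$. The function $x\mapsto\tau(\Psi(x))$ is
continuous, strictly decreasing, and non-negative at $\varpi$. Hence $F$ is its unique zero:
\begin{equation}\label{root}
\tau(\Psi(F))=0.
\end{equation}
In the same way, since $\Psi_{AB}\geq\Psi_{AA}$, the number $F_A$ is the unique solution of
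\begin{equation}\label{rootA}
(1-\gamma^*)\Psi_{AA}(x)+\gamma^*\Psi_{AB}(x)=0.
\end{equation}

\section{Proof of Theorem \ref{mono}}\label{S3}

Only \eqref{F} and Theorem \ref{known} are needed. Let $0\leq\alpha<\alpha'$ and
$\beta=\beta_c(\alpha)$. Define $\beta'>\beta$ by
\[
e^{-\alpha'}+e^{\beta'}=e^{-\alpha}+e^{\beta}.
\]
The right-hand side is at most $2\cosh\alpha<2\cosh\alpha'$, so
$(\alpha',\beta')\in\CONE$.

The sum in \eqref{F} is affine in each variable $e^{\xi_i}$ separately, so its logarithm is
concave in each. The pair $\{e^{-\alpha'},e^{\beta'}\}$ has the same midpoint as the pair
$\{e^{-\alpha},e^{\beta}\}$ and is further apart. A concave function therefore has no
larger average over the first pair than over the second. Replacing the variables one at a
time, we get
\[
F(\alpha',\beta')\leq F(\alpha,\beta)=\varpi.
\]
Hence $\beta_c(\alpha')\geq\beta'>\beta_c(\alpha)$. \qed

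\section{Proof of Theorem \ref{second}}\label{S4}

We pass from $F$ to $\Psi_{AB}$, from $\Psi_{AB}$ to $g$, and from $g$ to $\delta$, always
at the price $x=\varpi$.

\step{Step 1.} By \eqref{lip} and \eqref{root},
$2(F-\varpi)\leq\tau(\Psi(\varpi))\leq K(F-\varpi)$. Since $\Psi_{AA}(\varpi)=0$ and
$\Psi_{kl}\leq\Psi_{AB}$, we also have
$\gamma^*\Psi_{AB}(\varpi)\leq\tau(\Psi(\varpi))\leq\Psi_{AB}(\varpi)$. Thus
\begin{equation}\label{sandwich}
\frac{\gamma^*}K\,\Psi_{AB}(\varpi)\leq F-\varpi\leq\frac12\,\Psi_{AB}(\varpi).
\end{equation}

\step{Step 2.} At the point $(\varpi,\theta_0)$ we have
$\Lambda=\varsigma:=\frac12\log\frac95$, $\partial_\theta\Lambda=1$ and
$\partial^2_\theta\Lambda=\frac92$. By \eqref{sandwich} and Proposition \ref{block},
$(\alpha,\beta)\in\cL$ if and only if $g(\varpi)>\varsigma$. (This recovers \cite{dHW},
Proposition 2.3.1.) As $g(\varpi)\downarrow\varsigma$, we have
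$\theta_1-\theta_0\sim g(\varpi)-\varsigma$, and Taylor's formula gives
\begin{equation}\label{taylor}
\Psi_{AB}(\varpi)=\Lambda(\varpi,\theta_1)-\theta_1\sim\tfrac94\,[g(\varpi)-\varsigma]^2.
\end{equation}

\step{Step 3.} Fix $\alpha>\alpha^*$ and write $\beta_c=\beta_c(\alpha)\in[0,\alpha)$. The
function $G(\beta)=g(\alpha,\beta;\varpi)$ is finite and convex on $[-\alpha,\alpha]$, and
exceeds $\varsigma$ exactly when $\beta>\beta_c$. By continuity, $G(\beta_c)=\varsigma$. By
Lemma \ref{gfinite}, $G(0)\leq\Lambda(\varpi,0)<\varsigma$. So $\beta_c>0$, and the right
derivative $s$ of $G$ at $\beta_c$ satisfies
\[
0<\frac{\varsigma-G(0)}{\beta_c}\leq s<\infty.
\]
At $\beta=\beta_c+\delta$, \eqref{taylor} now reads
$\Psi_{AB}(\varpi)\sim\frac94s^2\delta^2$ as $\delta\downarrow0$. The theorem follows from
\eqref{sandwich}, because $F-\varpi=f(\alpha,\beta_c+\delta;p)-f(\alpha,\beta_c;p)$. \qed

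\section{Proof of Theorem \ref{smooth}}\label{S5}

In view of \eqref{rootA} and Proposition \ref{block}, the task is to show that $g$ is
smooth. Section \ref{S5.1} identifies the inverse function of $g$ as a free energy $u$.
Section \ref{S5.2} shows that $u$ is smooth, and Section \ref{S5.3} concludes.

\subsection{The dual interface model}\label{S5.1}

Let $(\alpha,\beta,\lambda)\in\R^3$. We describe a path by its heights $S=(S_i)$, where $i$
counts steps. On an integer interval $I=[s,t]$, of length $|I|=t-s$, give it the weight
\[
\exp\sum_{i=s+1}^t\big(\xi_i\,1\{S_{i-1}\leq0,\,S_i\leq0\}-\lambda\,1\{S_{i-1}=S_i\}\big).
\]
Let $Z_I$ be the total weight of the paths with $S_s=S_t=0$. Let $P_n$ be the corresponding
probability law for $I=[0,n]$, with expectation $E_n$. Put
\[
z_n=\E\log Z_{[0,n]},\qquad
u=u(\alpha,\beta,\lambda)=\sup_{\mu\geq1}[\phi(\mu)-\lambda/\mu].
\]

\begin{lemma}\label{dual}
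For every $\gep>0$, $\P(|\log Z_{[0,n]}-un|>\gep n)$ decays exponentially in $n$. In
particular, $z_n/n\to u$.
\end{lemma}

\begin{proof}
We have $Z_{[0,n]}=\sum_he^{-\lambda h}Z_{n,h}$, with at most $n$ non-zero terms. By the
bounded differences inequality for each $\log Z_{n,h}$, it suffices to show that
\[
\max_h\,(\E\log Z_{n,h}-\lambda h)=un+o(n).
\]
The lower bound follows from the definition of $\phi$, after padding paths with a bounded
number of horizontal steps. For the upper bound, concatenate paths with one horizontal step
in between to get $\E\log Z_{n,h}+\E\xi_1\leq(n+1)\,\phi(\frac{n+1}{h+1})$. The last claim
follows because $n^{-1}\log Z_{[0,n]}$ is bounded.
\end{proof}

Now let $(\alpha,\beta)\in\CONE$ and $x>0$. The definition of $g$ gives
$\phi(\mu)-g(x)/\mu\leq x$ for all $\mu$. By Lemma \ref{gfinite}, equality is approached
within some bounded interval $[1,\mu_0]$. Hence
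\begin{equation}\label{inverse}
u(\alpha,\beta,g(x))=x,\qquad u(\alpha,\beta,g(x)-t)\geq x+t/\mu_0\quad\forall\,t>0.
\end{equation}

\subsection{Smoothness of $u$}\label{S5.2}

\begin{proposition}\label{usmooth}
Let $(\alpha,\beta,\lambda)\in\CONE\times\R$ be a point where $u>0$ and
$\Lambda(u,0)<\lambda$. Then $u$ is $C^\infty$ on a neighbourhood of this point in $\R^3$.
\end{proposition}

\begin{proof}
Steps 1 and 2 show that two independent copies of the path are very likely to meet. Steps 3
and 4 turn this into smoothness.

\step{Step 1.} An \emph{excursion} is an interval between consecutive zeros of $S$. Let $Y$
be the total length of the excursions longer than $M$. We show that $\E P_n(Y\geq n/10)$
decays exponentially if $M$ is large.

Pick $x\in(0,u)$ with $\Lambda(x,0)<\lambda$. Multiplying \eqref{gen} at $\theta=0$ by
$e^{-\lambda h}$ and summing over $h$, we get
$\sum_{|\pi|=\ell}e^{-\lambda h(\pi)}\leq Ce^{x\ell}$. Let $I=[s,t]$ with $|I|\geq2$, and
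condition on the heights outside $(s,t)$, with $S_s=S_t=0$. Every path on $I$ from $0$ to
$0$ whose first and last steps are horizontal is compatible with this conditioning. An
excursion collects either all of its $\xi_i$ or none. So the conditional probability that
$I$ is an excursion is at most
\[
X_I=\min\Big\{1,\ C'\exp\Big[x|I|+\Big(\sum_{i=s+1}^t\xi_i\Big)_+\Big]\Big/Z_{[s+1,t-1]}\Big\}.
\]
Since $x<u$ and $\E\xi_i\leq0$, Lemma \ref{dual} and the bounded differences inequality give
$\E X_I\leq C''e^{-2c|I|}$ for some $c>0$.

Let $\cF$ run through the families of subintervals of $[0,n]$ that are longer than $M$ and
have disjoint interiors. By successive conditioning, all $I\in\cF$ are excursions with
probability at most $\prod_{I\in\cF}X_I$. The factors are independent under $\P$. Hence, for
$M$ large,
\[
\E E_n(e^{cY})\leq\sum_{\cF}\prod_{I\in\cF}C''e^{-c|I|}
\leq\Big(1+C''\sum_{\ell>M}e^{-c\ell}\Big)^n\leq e^{cn/20}.
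\]
Markov's inequality gives $\E P_n(Y\geq n/10)\leq e^{-cn/20}$.

\step{Step 2.} Let $S,\tilde S$ be independent with law $P_n$. They \emph{meet} at step $i$,
$1<i<n$, if for both of them this step is horizontal at height $0$. Let $\cB$ be the event
that they never meet. We claim that, for some $\gep>0$,
\begin{equation}\label{meet}
\E P_n^{\otimes2}(\cB)\leq Ce^{-6\gep n}.
\end{equation}

Put $m=2M+3\geq5$. Call a window $[jm,(j+1)m]\subset[0,n]$ \emph{good} if
$|S|,|\tilde S|\leq M$ at both of its ends. If $|S_{jm}|>M$, then the $m-1$ steps nearest to
time $jm$ belong to an excursion longer than $M$. This happens for at most $Y/(m-1)$ values
of $j$, each of which affects two windows. So, if $Y<n/10$ for both copies, then at least
$n/(2m)-1$ windows are good.

In a good window each copy can take the following route: one horizontal step, vertically to
height $0$, along height $0$, vertically to its final height, one horizontal step. The route
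is compatible with anything outside the window, and its middle step is horizontal at height
$0$. Given the heights outside the interior of the window, it has probability at least
$\eta=3^{-m}e^{-2m(\alpha+|\lambda|)}$. Condition on the heights at all multiples of $m$ and
treat the good windows one by one. This gives
\[
\E P_n^{\otimes2}(\cB)\leq2e^{-cn/20}+(1-\eta^2)^{n/(2m)-1},
\]
which proves \eqref{meet}.

\step{Step 3.} Let $U$ and $V$ be the indicators that the first, respectively, the last step
is horizontal. Removing these steps, we find
\[
E_n(U)=e^{\xi_1-\lambda}\frac{Z_{[1,n]}}{Z_{[0,n]}},\quad
E_n(V)=e^{\xi_n-\lambda}\frac{Z_{[0,n-1]}}{Z_{[0,n]}},\quad
E_n(UV)=e^{\xi_1+\xi_n-2\lambda}\frac{Z_{[1,n-1]}}{Z_{[0,n]}}.
\]
Since $\omega$ is stationary, it follows that
\begin{equation}\label{rn}
r_n:=z_n-2z_{n-1}+z_{n-2}=\E\log\frac{E_n(UV)}{E_n(U)E_n(V)}.
\end{equation}
On $\cB^c$, exchanging $S$ and $\tilde S$ after their first meeting preserves
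$P_n^{\otimes2}$ and reverses the sign of $U(S)[V(S)-V(\tilde S)]$. So, for all parameter
values,
\begin{equation}\label{cov}
|E_n(UV)-E_n(U)E_n(V)|\leq P_n^{\otimes2}(\cB).
\end{equation}

By \eqref{meet} and Lemma \ref{dual}, outside a set of $\omega$ of exponentially small
probability we have $P_n^{\otimes2}(\cB)\leq e^{-5\gep n}$ and $E_n(UV)\geq e^{-\gep n}$ at
the given point. Let $Q\subset\R^3$ be the closed cube of side $\gep/4$ centred at this
point. Moving from the centre to any point of $Q$ changes each $P_n$-probability by a factor
at most $e^{\gep n/2}$. For such $\omega$, therefore, throughout $Q$ the numerator and the
denominator in \eqref{rn} are at least $e^{-3\gep n}$, and by \eqref{cov} they differ by at
most $e^{-4\gep n}$. The logarithm is then at most $e^{-\gep n}$ in absolute value. For the
remaining $\omega$ it is $O(n)$. Hence $\|r_n\|_{C^0(Q)}$ decays exponentially.

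\step{Step 4.} The derivatives of $\log Z_{[0,n]}$ of order $k\geq1$ in
$(\alpha,\beta,\lambda)$ are joint cumulants of $k$ variables bounded by $n$. So
$\|r_n\|_{C^k(Q)}=O(n^k)$. The Landau--Kolmogorov inequality on a cube (see \cite{Hor},
Appendix A) states that, for smooth $r$,
\[
\|r\|_{C^k(Q)}\leq C_{k,Q}\,\|r\|_{C^0(Q)}^{1/2}\,\|r\|_{C^{2k}(Q)}^{1/2}.
\]
It follows that $\sum_n\|r_n\|_{C^k(Q)}<\infty$. Thus $z_n-z_{n-1}$ converges in $C^k(Q)$
for every $k$. The limit is $u$, because $z_n/n\to u$.
\end{proof}

\subsection{Smoothness of $f_A$ on $\cL$}\label{S5.3}

Let $(\alpha,\beta)\in\cL$ and $x=F_A$. By \eqref{sandwich}, $\Psi_{AB}(\varpi)>0$, so
\eqref{rootA} gives $x>\varpi$. Then $\Psi_{AA}(x)<0$, and \eqref{rootA} forces
$\Psi_{AB}(x)>\Psi_{AA}(x)$. By Proposition \ref{block},
\[
\lambda:=g(x)>\Lambda(x,\theta_0)>\Lambda(x,0).
\]
By \eqref{inverse}, Proposition \ref{usmooth} applies at $(\alpha,\beta,\lambda)$, and
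$\partial_\lambda u<0$ there. The implicit function theorem gives a smooth local solution
$\lambda$ of the equation $u=x$. Since $u$ is monotone in $\lambda$, \eqref{inverse}
identifies this solution as $g$. So $g$ is smooth near $(\alpha,\beta,x)$, and hence so are
$\theta_1$ and $\Psi_{AB}=g-\theta_1$. The left-hand side of \eqref{rootA} is therefore
smooth, with $x$-derivative at most $-2$. A second use of the implicit function theorem
shows that $F_A$ is smooth near $(\alpha,\beta)$. When $\alpha=\beta$, the argument yields a
smooth extension of $F_A$ across the boundary of $\CONE$. \qed

\section{Proof of Theorem \ref{kink}}\label{S6}

Let $d$ be the matrix defined by $d\cdot w=w_{AB}+w_{BB}-2w_{AA}$. When $d\cdot w=0$, an
$AB$-move followed by a $BB$-move is worth as much as two $AA$-moves. Section \ref{S6.1}
shows that such ties create a kink in $\tau$. Section \ref{S6.2} transfers the kink to $F$.

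\subsection{Ties between coarse-grained paths}\label{S6.1}

Put $q=1-p$ and measure lengths in blocks. A coarse-grained path visits corners $(j,\Pi_j)$,
with $\Pi_0=0$ and moves $\sigma_j=\Pi_{j+1}-\Pi_j=\pm1$. Each corner $(j,y)$, $j+y$ even,
carries the two blocks to its right, and these pairs are disjoint. Call a corner \emph{pure}
if both of its blocks have type $A$.

Let the matrix $N(\Pi)$ count the types of the first $n$ moves, and let
$T_n(w)=\max_\Pi N(\Pi)\cdot w$. Then
\begin{equation}\label{lpp}
\tau(w)=\sup_m\E T_m(w)/m=\lim_{n\to\infty}T_n(w)/n\qquad\text{a.s.\ and in mean}.
\end{equation}
Indeed, $\E T_n$ is superadditive, and the bounded differences inequality applies to $T_n$
as a function of the $n$ columns. This gives the second equality and the upper bound on
$\tau$. Chaining optimal pieces of $m$ moves, whose weights are i.i.d., gives
$\tau\geq\E T_m/m$.

\begin{lemma}\label{ties}
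There is a $q_0>0$ with the following property. Let $0<q<q_0$, $d\cdot w=0$,
$w_{BB}<w_{AA}$ and $w_{BB}\leq w_{BA}\leq w_{AB}$. Then there are a $c>0$ and a matrix
$\rho$, with non-negative entries summing to $1$, such that
\[
\tau(w+v)\geq\tau(w)+\rho\cdot v+c\,(d\cdot v)_+\qquad\text{for all matrices }v.
\]
\end{lemma}

\begin{proof}
Let $\Pi^*$ be the lexicographically first maximiser in $T_n(w)$. It is unaffected by an
increasing affine change of the entries of $w$. So in Steps 1 and 2 we may take $w_{AA}=0$,
$w_{AB}=1$, $w_{BB}=-1$ and $|w_{BA}|\leq1$.

Given a path $\Pi$, call $t\in[3,n-1]$ a \emph{turn} if $\sigma_{t-1}\neq\sigma_t$. Call $t$
\emph{clean} if the $20$ corners $(j,y)$ with $t-3\leq j\leq t$ and $|y-\Pi_j|\leq4$ are
pure, and \emph{dirty} otherwise.

\step{Step 1.} We show that, for some $\gep>0$, $\Pi^*$ has at least $\gep n$ clean turns
with probability tending to $1$.

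The variable $T_m\geq-m$ depends on $m(m+1)$ blocks. It equals $0$ if none of them has type
$B$, and $1$ if exactly one does. By \eqref{lpp}, $\tau\geq(m+1)q-O(q^2)$ for each fixed
$m$. So $\tau/q\to\infty$ as $q\downarrow0$, uniformly in $w_{BA}$, and we choose $q_0$ such
that $\tau\geq6400\,e\,q$ for $q<q_0$.

For any path, select greedily dirty times $t_1<\dots<t_k$, at least $4$ apart, such that
the intervals $[t_i,t_i+3]$ cover all dirty times. Only moves from non-pure corners can have
positive weight. So for $\Pi^*$ we have $k\geq(T_n-3)/4$, which exceeds $\tau n/5$ with
probability tending to $1$.

A path is determined by its first three moves and its turns. Given $t_1,\dots,t_k$, at most
$8\cdot16^k\sum_{i\leq\gep n}\binom ni$ paths have at most $\gep n$ turns outside the
intervals $[t_i,t_i+3]$. For each of them, all $t_i$ are dirty with probability at most
$(40q)^k$. Hence the probability that some path has $k\geq\tau n/5$ and at most $\gep n$
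clean turns is bounded by
\[
8\sum_{k\geq\tau n/5}\binom nk(640q)^k\ \sum_{i\leq\gep n}\binom ni.
\]
Here $\binom nk(640q)^k\leq(3200\,e\,q/\tau)^k\leq2^{-k}$, so the bound tends to $0$ when
$\gep$ is small.

\step{Step 2.} Call $t$ a \emph{switch} if some rearrangement of the moves
$\sigma_{t-3},\dots,\sigma_t$ of $\Pi^*$ changes $N(\Pi^*)$ by $d$. We show that
\begin{equation}\label{switch}
\P(t\text{ is a switch})\geq(q/p)^5\,\P(t\text{ is a clean turn of }\Pi^*).
\end{equation}

Let $t$ be a clean turn of $\Pi^*$. There are $t-3\leq i<j<k\leq t$ with
$\sigma_i=\sigma_j=-\sigma_k$: two of the first three moves agree, and then $k=t$ or $k=t-1$
will do. Take the first such triple and suppose, by symmetry, that $\sigma_i=-1$. Exchanging
$\sigma_i$ and $\sigma_k$ raises the path by $2$ at times $i+1,\dots,k$. The new path makes
a downward move from the corner $z=(j,\Pi^*_j+2)$. This corner and its two successors
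$(j+1,\Pi^*_{j+1}+2)$ and $(j+1,\Pi^*_{j+1}+4)$ are pure and do not lie on $\Pi^*$.

Now change five blocks from $A$ to $B$: the upper block of $z$ and both blocks of each
successor. No path gains weight, because a path through $z$ gains at most $1$ there and loses
$1$ on its next move. The weight of $\Pi^*$ is unchanged, so $\Pi^*$ is still the first
maximiser. The exchange now replaces two $AA$-moves by an $AB$-move and a $BB$-move, so $t$
is a switch. The five blocks are determined by $t$ and $\Pi^*$, so the change is injective.
It multiplies probabilities by $(q/p)^5$, and \eqref{switch} follows.

\step{Step 3.} Let $W_n$ be the number of switches. By Steps 1 and 2,
$\liminf_n\E W_n/n>0$. Switches at least $4$ apart can be used together. Since $d\cdot w=0$,
\[
T_n(w+v)\geq T_n(w)+N(\Pi^*)\cdot v+\tfrac14W_n\,(d\cdot v)_+.
\]
Take expectations, divide by $n$, and use \eqref{lpp} along a subsequence on which
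$\E N(\Pi^*)/n$ converges.
\end{proof}

\subsection{Non-differentiability of $f$}\label{S6.2}

Fix $\alpha>\alpha^*$ and drop it from the notation. By \eqref{F}, $F(\beta)$ is convex and
non-decreasing. Put $w(\beta)=\Psi(\beta;F(\beta))$ and $D(\beta)=d\cdot w(\beta)$. Both are
continuous on $(-\alpha,\alpha)$.

\step{Step 1.} We find a point where $D$ crosses $0$ at a positive rate. Note that
\[
\Psi_{BB}(\beta;x)=\Psi_{AA}\big(x+\tfrac12(\alpha-\beta)\big).
\]
So $\Psi_{BB}(\beta;\varpi)$ is negative for $\beta<\alpha$ and tends to $0$ as
$\beta\uparrow\alpha$. On the other hand, $\Psi_{AB}(\beta;\varpi)$ vanishes at $\beta_c$,
and is positive and non-decreasing beyond $\beta_c$. Hence $D(\beta_c)<0$, and
$d\cdot\Psi(\beta_1;\varpi)>0$ for some $\beta_1\in(\beta_c,\alpha)$ that does not depend
on $p$.

The probability that some coarse-grained path makes $\gep n$ of its first $n$ moves from
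non-pure corners is at most $4^n(2q)^{\gep n}$. Therefore
$\min_{\rho\in\cR(p)}\rho_{AA}\to1$ as $p\uparrow1$. Since
$2(F-\varpi)\leq\tau(\Psi(\varpi))$, it follows that $F\to\varpi$ uniformly on $[0,\alpha]$.
So for $p$ close to $1$ we have $q<q_0$ and $D(\beta_1)>0$, and by convexity the slope of
$F$ on $[0,\beta_1]$ is at most $1/(4K)$.

Choose $\beta\in(\beta_c,\beta_1)$ with $D(\beta)=0$. At fixed $x$, raising $\beta$ by $t$
raises $\Psi_{BB}$ by at least $t$, does not lower $\Psi_{AB}$, and does not affect
$\Psi_{AA}$. Together with \eqref{lip}, this gives, for small $t>0$,
\[
D(\beta+t)\geq t-2K[F(\beta+t)-F(\beta)]\geq t/2.
\]

\step{Step 2.} By \eqref{root}, $\tau(w(\cdot))$ vanishes identically. Apply Lemma
\ref{ties} at $w(\beta)$ with $v=w(\beta\pm t)-w(\beta)$, and add the two inequalities:
\[
ct/2\leq\rho\cdot[2w(\beta)-w(\beta+t)-w(\beta-t)].
\]
Let $\bar F=\frac12[F(\beta+t)+F(\beta-t)]\geq F(\beta)$. By joint convexity and
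\eqref{lip},
\[
w_{kl}(\beta+t)+w_{kl}(\beta-t)\geq2\Psi_{kl}(\beta;\bar F)
\geq2w_{kl}(\beta)-2K[\bar F-F(\beta)].
\]
Combining the last two displays, we get
\[
F(\beta+t)+F(\beta-t)-2F(\beta)\geq\frac{c\,t}{2K}
\]
for all small $t>0$. So $F$, and hence $f$, is not differentiable at $\beta$. \qed

\begin{thebibliography}{99}

\bibitem{vdBK}
J.\ van den Berg and H.\ Kesten, Inequalities for the time constant in first-passage
percolation, Ann.\ Appl.\ Probab.\ 3 (1993) 56--80.

\bibitem{Din}
W.\ Dinkelbach, On nonlinear fractional programming, Management Sci.\ 13 (1967) 492--498.

\bibitem{GLT}
G.\ Giacomin, H.\ Lacoin and F.L.\ Toninelli, Disorder relevance at marginality and critical
point shift, Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Stat.\ 47 (2011) 148--175.

\bibitem{GLZ}
G.\ Giacomin, A.\ Legrand and M.\ Zamparo, The localized phase of pinning models with
correlated Gaussian disorder, arXiv:2604.01137.

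\bibitem{GT}
G.\ Giacomin and F.L.\ Toninelli, The localized phase of disordered copolymers with
adsorption, ALEA 1 (2006) 149--180.

\bibitem{GZ}
G.\ Giacomin and M.\ Zamparo, Concentration and fluctuation phenomena in the localized phase
of the pinning model, arXiv:2405.16991.

\bibitem{GS}
M.\ Goldstein and W.\ Schlag, H\"older continuity of the integrated density of states for
quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions,
Ann.\ of Math.\ 154 (2001) 155--203.

\bibitem{dHP}
F.\ den Hollander and N.\ P\'etr\'elis, On the localized phase of a copolymer in an emulsion:
supercritical percolation regime, Commun.\ Math.\ Phys.\ 285 (2009) 825--871. Our references
are to the version arXiv:0709.1659.

\bibitem{dHPsub}
F.\ den Hollander and N.\ P\'etr\'elis, On the localized phase of a copolymer in an emulsion:
subcritical percolation regime, J.\ Stat.\ Phys.\ 134 (2009) 209--241.

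\bibitem{dHPmicro}
F.\ den Hollander and N.\ P\'etr\'elis, Phase diagram for a copolymer in a micro-emulsion,
ALEA 13 (2016) 941--1037.

\bibitem{dHW}
F.\ den Hollander and S.G.\ Whittington, Localization transition for a copolymer in an
emulsion, Theory Probab.\ Appl.\ 51 (2007) 101--141; arXiv:math/0512374.

\bibitem{Hor}
L.\ H\"ormander, The boundary problems of physical geodesy, Arch.\ Rational Mech.\ Anal.\ 62
(1976) 1--52.

\bibitem{KRS}
A.\ Krishnan, F.\ Rassoul-Agha and T.\ Sepp\"al\"ainen, Geodesic length and shifted weights
in first-passage percolation, arXiv:2101.12324.

\bibitem{SZ}
J.M.\ Steele and Y.\ Zhang, Nondifferentiability of the time constants of first-passage
percolation, Ann.\ Probab.\ 31 (2003) 1028--1051.

\end{thebibliography}

\end{document}
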